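# A short proof that mixtures of Gaussians are robustly learnable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Moitra proved that the parameters of a mixture of $k$ Gaussians in $\mathbb R^d$, for fixed $k$, can be learned in polynomial time from an $\varepsilon$-corrupted sample, with error $\varepsilon^{\Omega(1)}$ independent of $d$. We give a short proof of the strongest form of their theorem. It rests on two observations. First, after the Hermite moment tensors are contracted with one random *complex* vector, the first two moments of each component are a linear combination of a constant number of known vectors. Second, no clustering algorithm is needed. The standard outlier filter, followed by a search over these combinations, can fail only by computing a quadratic polynomial that separates the components, and then we recurse.

## 1. Introduction

An *$\varepsilon$-corrupted sample* of size $n$ from a distribution is obtained by drawing $n$ independent points and letting an adversary, who sees them all, replace at most $\varepsilon n$ of them and reorder the result. All Gaussians in this paper are nonsingular.

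**Theorem 1.** *For every $k$ there are a constant $K$ and a randomized algorithm with the following property. Let $M=\sum_{i=1}^k w_iG_i$ be a mixture of Gaussians on $\mathbb R^d$, let $0<\delta\le 1/2$, and let $\varepsilon\le\delta^K$. Given $\delta$ and an $\varepsilon$-corrupted sample from $M$ of size $n\ge(d/\delta)^K$, the algorithm runs in time $n^{O_k(1)}$. With probability at least $0.99$ it outputs a mixture of Gaussians $\hat M=\sum_{i=1}^k\hat w_i\hat G_i$ such that:*

*(a) $d_{TV}(M,\hat M)\le\delta$.*

*(b) If all $w_i\ge\delta$ and $d_{TV}(G_i,G_j)\ge\delta$ for all $i\ne j$, then for some permutation $\pi$,*
$$|w_i-\hat w_{\pi(i)}|+d_{TV}(G_i,\hat G_{\pi(i)})\le\delta\qquad\text{for all } i.$$

Taking $\delta=\varepsilon^{1/K}$ gives both versions of the main theorem of Liu and Moitra [LM21, Sections 1 and 8]. Their first version assumes rational weights with bounded denominators and constant separation. Their second assumes weights bounded below by a constant and separation $\varepsilon^{\Omega(1)}$. In both, $\varepsilon$ must be below a suitable constant, since otherwise the adversary can erase a component.

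We count operations on real numbers, allowing eigendecompositions, exponentials and Gaussian sampling. Like [LM21], we do not track rounding errors. That paper assumes polynomial bounds on the variances in order to set bit complexity aside. Our proof does not use these bounds.

### Previous proofs

Robust algorithms were first found for one Gaussian [DKK+19, LRV16], then for well-separated mixtures [BK20, DHKK20], and then for two Gaussians of equal weight [Kan21]. We know of three routes to the general theorem.

1. Liu and Moitra [LM21] cluster roughly with one sum-of-squares program and learn each cluster with two more. They then recluster by likelihood, learn again, and prove identifiability separately. Their second version also uses results of [BDJ+22] and [LM22].
2. Bakshi, Diakonikolas, Jia, Kane, Kothari and Vempala [BDJ+22] combine sum-of-squares partial clustering, a tensor decomposition that tolerates low-rank errors, and spectral separation of thin components. For parameter recovery they strengthen the identifiability argument of [LM21].
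3. Diakonikolas, Kane, Lee, Pensia and Pittas [DKL+23] remove sum-of-squares from the second route. They replace its clustering step by a multifilter for list-decodable covariance estimation and keep the other steps.

The guarantees (a) and (b) are known from [BDJ+22]. That paper also treats singular covariances and bit complexity, and its sample size depends on the dimension as $d^{O(k)}$. We do not recover these refinements. Like [LM21], we use moments of order exponential in $k$.

### What is new

Our contribution is the algorithm and its proof.

* **Isolation (Lemma 4).** One random complex contraction puts the first two moments of every component in a known space of constant dimension, with bounded coefficients and no loss in $d$. A grid search then replaces the parameter-solving programs of [LM21] and the tensor decomposition of [BDJ+22].
* **Recursion on failure (Proposition 7).** We act as though no quadratic polynomial separates the components, and we record each quadratic for which the analysis needs this assumption. Recursing on the recorded quadratics replaces rough clustering, reclustering and list-decodable covariance estimation.

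The same two ideas give identifiability in a few lines (Lemma 9). The only outside results used are the four standard facts of Section 2.

Several ingredients are borrowed, and we reprove them in the form we need. The filter with repeated whitening comes from [DKK+19, Kan21]. Hermite tensors and random real contractions of them appear in [Kan21, BDJ+22]. The differential operators in Lemma 3 are those of [LM21], used here only on functions of one variable. Splitting along a thin direction comes from [BDJ+22], and splitting along a filter polynomial comes from [DKL+23]. Reductions to one dimension in the absence of outliers appear in [KMV10, LAR21]. The final selection is Yatracos's [Yat85], applied as in [Kan21, LM21].

## 2. Conventions and standard facts

Fix $k$ and put $D=3\cdot4^k$. The symbols $C$, $c$ and $O(1)$ denote positive constants that depend only on $k$ and may change from line to line. In expressions such as $B^{O(1)}$ we always have $B\ge2$, so constant factors can be absorbed.

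We write $|\cdot|$ for the Euclidean norm of the entries of a vector, matrix or tensor, or of the coefficients of a univariate polynomial. For a distribution $P$, let $\|p\|_P=(\mathbb E_P\,p^2)^{1/2}$. A finite set is identified with its uniform distribution, and repeated points are regarded as distinct. A *quadratic* is a real polynomial of degree at most 2. We write $\gamma=N(0,I)$.

**(F1) Hypercontractivity** [OD14]. If $G$ is Gaussian and $\deg p\le m$, then $\|p^2\|_G\le3^m\|p\|_G^2$.

**(F2) Anticoncentration** [CW01]. If $G$ is Gaussian and $p\neq0$ is a quadratic, then $G(|p|\le s\|p\|_G)\le C\sqrt s$ for all $s>0$.

**(F3) Distance between Gaussians** (a consequence of Pinsker's inequality; see [Kan21, Fact 2.1]).
$$d_{TV}(N(\mu,\Sigma),N(\mu',\Sigma'))\le C\,|\Sigma^{-1/2}(\mu'-\mu)|+C\,|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}|.$$

**(F4) Uniform convergence** [VC71; AB99, Theorem 8.14]. Consider the sets $\{p\in\mathcal I\}$, with $p$ a quadratic and $\mathcal I$ an interval, and the sets $\{M_1>M_2\}$, with $M_1,M_2$ densities of mixtures of $k$ Gaussians. This class has VC dimension polynomial in $d$. Hence, for $\tau\le1/2$, a sample of size $(d/\tau)^{O(1)}$ estimates the probabilities of all these sets within $\tau$, except with any prescribed constant probability.

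### Hermite moments

The symmetric Hermite tensors $\mathrm{He}_m(x)$ are defined by
$$e^{z^Tx-z^Tz/2}=\sum_m\langle \mathrm{He}_m(x),z^{\otimes m}\rangle/m!.$$
For a signed measure $\sigma$, put $H_m(\sigma)=\int \mathrm{He}_m\,d\sigma$. Every polynomial has an expansion $p=\sum_m\langle A_m,\mathrm{He}_m\rangle$ with $A_m$ symmetric, and $\|p\|_\gamma^2=\sum_m m!\,|A_m|^2$. Therefore
$$\sup\Big\{\int p\,d\sigma:\ \deg p\le \ell,\ \|p\|_\gamma\le1\Big\}=\Big(\sum_{m\le \ell}|H_m(\sigma)|^2/m!\Big)^{1/2}.\tag{1}$$
Let $\|\sigma\|_*$ denote this quantity for $\ell=D$.

For $G=N(\mu,I+S)$, the Gaussian moment generating function gives
$$F_G(z):=\sum_m\langle H_m(G),z^{\otimes m}\rangle/m!=\exp(\mu^Tz+z^TSz/2).\tag{2}$$
We encode $G$ by the vector
$$\theta(G)=(H_0(G),H_1(G),H_2(G))=(1,\ \mu,\ S+\mu\mu^T).$$

**Lemma 2.** *Let $G=N(\mu,I+S)$ and $G'=N(\mu',I+S')$ satisfy $|\theta(G)|,|\theta(G')|\le B$, where $B\ge2$. Then:*

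*(a) $|\mu-\mu'|+|S-S'|$ and $|\theta(G)-\theta(G')|$ agree within a factor $B^{O(1)}$.*

*(b) $\|G-G'\|_*\le B^{O(1)}|\theta(G)-\theta(G')|$.*

*(c) $\|p\|_G\le B^{O(1)}\|p\|_\gamma$ whenever $\deg p\le D$. In particular, $\|G\|_*\le B^{O(1)}$.*

*Proof.* Part (a) follows from $|\mu\mu^T-\mu'\mu'^T|\le2B|\mu-\mu'|$.

By (2), for $m\le2D$ the tensor $H_m(G)$ is a sum of $O(1)$ tensor products of copies of $\mu$ and $S$, with permuted indices. The norm $|\cdot|$ is multiplicative on tensor products, so $|H_m(G)|\le B^{O(1)}$. Changing one factor at a time and using (a) gives (b). Finally, (1) with $\ell=2D$ and (F1) give $\mathbb E_G\,p^2\le B^{O(1)}\|p^2\|_\gamma\le B^{O(1)}\|p\|_\gamma^2$. ∎

## 3. Reading a component off the moments

We begin in one variable.

**Lemma 3.** *Let $B\ge2$. Let $f_1,\dots,f_r\in\mathbb C[t]$ have degree at most 2 and no constant term, with all $|f_j|\le B$ and with $|f_j-f_1|\ge1/B$ for $j>1$. Let $P_1,\dots,P_r\in\mathbb C[t]$ have degree less than $\ell$, and write $h=\sum_jP_je^{f_j}=\sum_mh_mt^m$. Then*
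$$|P_1|\le B^{O(1)}\max_{m<(2^r-1)\ell}|h_m|.$$
*In this lemma the constants depend only on $r$ and $\ell$.*

*Proof.* We induct on $r$, for all $\ell$ at once. For $r=1$, expand $P_1=he^{-f_1}$.

For $r>1$, let $\mathcal L=\frac d{dt}-f_r'$. Then
$$\mathcal L(Pe^{f_j})=\big(P'+(f_j'-f_r')P\big)e^{f_j}.$$
Thus $\mathcal L^\ell$ kills the last term of $h$, and $\mathcal L^\ell h=\sum_{j<r}Q_je^{f_j}$ with $\deg Q_j<2\ell$. The Taylor coefficients of $\mathcal L^\ell h$ of index less than $(2^{r-1}-1)2\ell$ are bounded by $B^{O(1)}\max_{m<(2^r-1)\ell}|h_m|$. By induction, so is $|Q_1|$.

It remains to show $|Q_1|\ge B^{-O(1)}|P_1|$. Put $g=f_1'-f_r'$, so that $|g|\ge1/B$. Since $Q_1$ arises from $P_1$ by $\ell$ applications of $P\mapsto P'+gP$, it suffices to prove
$$|P'+gP|\ge B^{-O(1)}|P|\qquad\text{when }\deg P<2\ell.$$
By compactness there is $\kappa=\kappa(\ell)\in(0,1]$ such that $|UV|\ge\kappa|U||V|$ whenever $\deg U\le1$ and $\deg V<2\ell$. Rescale by $\rho=(2\ell+1)B/\kappa$, setting $U(t)=\rho g(\rho t)$ and $V(t)=P(\rho t)$. Then $(V'+UV)(t)=\rho\,(P'+gP)(\rho t)$. Also $|U|\ge\rho/B$ and $|V'|\le2\ell|V|$. Hence
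$$\rho^{2\ell+1}|P'+gP|\ \ge\ |V'+UV|\ \ge\ (\kappa\rho/B-2\ell)|V|\ =\ |V|\ \ge\ |P|.\qquad∎$$

Now let $z\in\mathbb C^d$ have independent standard complex Gaussian coordinates. Distinct monomials in $z$ are orthogonal and $\mathbb E|z^\alpha|^2=\alpha!$. So every symmetric tensor $A$ of order $m$ satisfies
$$\mathbb E\,|\langle A,z^{\otimes m}\rangle|^2=m!\,|A|^2.\tag{3}$$
This is why we take $z$ complex. For a real Gaussian vector, $z^TAz$ has mean $\operatorname{tr}A$, which can be as large as $\sqrt d\,|A|$.

Write $A[z^m]$ for the tensor $A$ with $m$ of its indices contracted against $z$. Let $J(\sigma)$ be the matrix with the $D-1$ columns
$$\frac1{m!}\big(H_m(\sigma)[z^m],\ H_{m+1}(\sigma)[z^m],\ H_{m+2}(\sigma)[z^m]\big)\in\mathbb C^{1+d+d^2},\qquad 0\le m\le D-2.$$
It is linear in $\sigma$. Applying (3) to each entry gives
$$\mathbb E\,|J(\sigma)|^2\le C\|\sigma\|_*^2.\tag{4}$$

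**Lemma 4 (isolation).** *Let $r\le2k$ and $B\ge2$. Let $G_1,\dots,G_r$ be Gaussians with all $|\theta(G_j)|\le B$ and with $|\theta(G_j)-\theta(G_1)|\ge1/B$ for $j>1$. With probability at least $0.9$ over $z$, there is $\lambda\in\mathbb C^{D-1}$ with $|\lambda|\le B^{O(1)}$ such that*
$$J(G_1)\lambda=\theta(G_1),\qquad J(G_j)\lambda=0\quad(j>1).$$

*Proof.* Write $G_j=N(\mu_j,I+S_j)$ and $f_j(t)=t\,\mu_j^Tz+t^2\,z^TS_jz/2$. By (3) and Lemma 2(a), we have $\mathbb E|f_j|^2\le B^{O(1)}$ and, for $j>1$,
$$\mathbb E|f_j(1)-f_1(1)|^2=|\mu_j-\mu_1|^2+|S_j-S_1|^2/2\ge B^{-O(1)}.$$
The real and imaginary parts of $f_j(1)-f_1(1)$ are quadratics in $2d$ real Gaussian variables. Apply (F2) to the part with the larger norm, and apply Markov's inequality to $|f_j|^2$. With probability at least $0.9$, the $f_j$ then satisfy the hypotheses of Lemma 3 with $B^{O(1)}$ in place of $B$. Fix such a $z$.

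Take $\ell=3$ in Lemma 3. It shows that $(h_0,\dots,h_{D-2})\mapsto P_1(0)$ is a well-defined linear functional of norm at most $B^{O(1)}$ on a subspace of $\mathbb C^{D-1}$. So there is $\lambda$ with $|\lambda|\le B^{O(1)}$ such that
$$\sum_{m\le D-2}\lambda_mh_m=P_1(0)\qquad\text{whenever } h=\sum_jP_je^{f_j}\text{ with all }\deg P_j\le2.\tag{5}$$

By (2), the columns of $J(G_j)$ are the first $D-1$ Taylor coefficients in $t$ of
$$(F_{G_j},\nabla F_{G_j},\nabla^2F_{G_j})(tz)=\Big(1,\ \ \mu_j+tS_jz,\ \ S_j+(\mu_j+tS_jz)(\mu_j+tS_jz)^T\Big)\,e^{f_j(t)}.$$
The vector in parentheses has degree at most 2 in $t$ and equals $\theta(G_j)$ at $t=0$. Apply (5) to each coordinate. ∎

Since $\lambda$ has constant dimension, we can search for it on a grid. Merging nearby components removes the separation hypothesis.

**Corollary 5.** *There is a constant $a$, depending only on $k$, with the following property. For $B\ge2$, let $\Lambda_B$ be the set of vectors in $\mathbb C^{D-1}$ of norm at most $B^a$ whose coordinates have real and imaginary parts in $B^{-a}\mathbb Z$. Let $M=\sum_jw_jG_j$ be a mixture of at most $k$ Gaussians with all $|\theta(G_j)|\le B$ and $w_1\ge1/B$. Let $\nu$ satisfy $\|\nu-M\|_*\le B^{-a}$. Then, with probability at least $1/2$ over $z$, some $\lambda\in\Lambda_B$ satisfies*
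$$|J(\nu)\lambda-\theta(G_1)|\le1/B.$$

*Proof.* Let $b$ be a large constant and put $a=b^k$. The $O(1)$ terms below do not depend on $b$.

One of the $k$ intervals $(B^{-b^{s+1}},B^{-b^s}]$, $0\le s<k$, contains none of the distances $|\theta(G_j)-\theta(G_1)|$, $j>1$. For this $s$ put $R=B^{b^s}$. Then $R\ge B$ and $R^b\le B^a$, and each distance is either at most $R^{-b}$ or greater than $1/R$.

Replace each component of the first kind by $G_1$. This gives a mixture $M'$, not depending on $z$, in which $G_1$ has weight $W\ge1/B$. By Lemma 2, $\|\nu-M'\|_*\le R^{O(1)-b}$ and $\|\nu\|_*\le R^{O(1)}$.

By Lemma 4, (4) and Markov's inequality, the following all hold with probability at least $1/2$:

* There is $\lambda'$ with $|\lambda'|\le R^{O(1)}$ and $J(M')\lambda'=\theta(G_1)$. (Divide the vector of Lemma 4 by $W$.)
* $|J(\nu-M')|\le R^{O(1)-b}$ and $|J(\nu)|\le R^{O(1)}$.

For large $b$ we can round $\lambda'$ to some $\lambda\in\Lambda_B$ with $|\lambda-\lambda'|\le CR^{-b}$. Then
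$$|J(\nu)\lambda-\theta(G_1)|\le|J(\nu)|\,|\lambda-\lambda'|+|J(\nu-M')|\,|\lambda'|\le R^{O(1)-b}\le1/B.\qquad∎$$

## 4. Splitting

Let $0<\eta\le1/4$. A quadratic $p$ **$\eta$-splits** the Gaussians $G_1,\dots,G_r$ if, for some interval $\mathcal I$, each probability $G_j(p\in\mathcal I)$ is at most $\eta$ or at least $1-\eta$, and both cases occur.

**Lemma 6.** *Let $r\le2k$, and suppose that the quadratic $p$ does not $\eta$-split $G_1,\dots,G_r$. Then, for every $j$ and every mixture $M$ of these Gaussians,*
$$\|p\|_{G_j}\le\eta^{-O(1)}\|p\|_{G_1}\qquad\text{and}\qquad\operatorname{Var}_Mp\le\eta^{-O(1)}\operatorname{Var}_{G_1}p.$$

*Proof.* Assume $p\ne0$ and sort the norms $\|p\|_{G_j}$. Let $s<s'$ be consecutive values, and put $\mathcal I=[-s/\eta,s/\eta]$. If $\|p\|_{G_j}\le s$, then $G_j(p\in\mathcal I)\ge1-\eta$ by Markov's inequality. If $\|p\|_{G_j}\ge s'$, then $G_j(p\in\mathcal I)\le C\sqrt{s/(\eta s')}$ by (F2). Since $p$ does not $\eta$-split, $s'/s\le C^2\eta^{-3}$. Multiplying these ratios gives the first bound.

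The quadratic $q=p-\mathbb E_{G_1}p$ does not $\eta$-split either. Hence $\operatorname{Var}_Mp\le\|q\|_M^2\le\eta^{-O(1)}\|q\|_{G_1}^2$, which is the second bound. ∎

## 5. A list that contains every component

Call a finite set $X$ **$\tau$-representative** of a Gaussian $G$, where $\tau\le1/2$, if

* $|\mathbb E_Xp-\mathbb E_Gp|\le\tau\|p\|_G$ whenever $\deg p\le2D$, and
* $|X(p\in\mathcal I)-G(p\in\mathcal I)|\le\tau$ for every quadratic $p$ and interval $\mathcal I$.

A sample of size $(d/\tau)^{O(1)}$ from $G$ is $\tau$-representative except with any prescribed constant probability. The second condition follows from (F4). For the first, take a basis $(\phi_i)$ of the polynomials of degree at most $2D$ that is orthonormal under $G$. The expectation of $\sum_i(\mathbb E_X\phi_i-\mathbb E_G\phi_i)^2$ is at most $(d+1)^{2D}/|X|$, and Markov's inequality applies.

Applying the first condition to $p^2$ and using (F1) gives
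$$\|p\|_X\le C\|p\|_G\qquad(\deg p\le D).\tag{6}$$

### The algorithm

Fix $\delta\in(0,1/2]$ and put $\varepsilon_0=\delta$. At level $r=1,\dots,k$ we use the parameters
$$\eta=\delta\varepsilon_{r-1}/3,\qquad L_1=\eta^{-a_1},\qquad L_2=\eta^{-a_2},\qquad B=\eta^{-a_3},\qquad\varepsilon_r=\eta^{a_4}.$$
The constants $a_1,a_2,a_3,a_4$ are chosen in this order, each sufficiently large in terms of $k$ and the earlier ones. In particular, $\varepsilon_k\ge\delta^{O(1)}$.

The procedure $\mathrm{List}_r(Y)$ takes a finite set $Y\subset\mathbb R^d$. For $r=0$ it does nothing. For $r\ge1$ it has three steps.

> **Step 1 (filter).** Start with weights $u(y)=1$ on $Y$, and repeat the following.
>
> Let $\nu$ be the distribution proportional to $u$. If $u=0$ or $\nu$ has singular covariance, go to Step 3. Otherwise change coordinates affinely so that $\nu$ has mean $0$ and covariance $I$.
>
> (i) If some quadratic $p$ has $\operatorname{Var}_\nu p>L_1\operatorname{Var}_\gamma p$, choose one and **record** it.
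>
> (ii) Otherwise, if some $p$ of degree at most $D$ has $\operatorname{Var}_\nu p>L_2\operatorname{Var}_\gamma p$, choose one.
>
> (iii) Otherwise go to Step 2.
>
> In cases (i) and (ii), put $q=p-\mathbb E_\nu p$ and multiply each nonzero $u(y)$ by $1-q(y)^2/\max_{\operatorname{supp}u}q^2$.
>
> **Step 2 (search).** Draw $z$. For each $\lambda\in\Lambda_B$, write the real part of $J(\nu)\lambda$ as $(\,\cdot\,,\hat\mu,\hat H)$ and put $\hat\Sigma=I+\hat H-\hat\mu\hat\mu^T$. If $\hat\Sigma\succ0$, **output** $N(\hat\mu,\hat\Sigma)$. In either case, **record** the linear function $v^Tx$, where $v$ is a unit eigenvector for the least eigenvalue of $\hat\Sigma$.
>
> **Step 3 (recurse).** For each recorded $p$ and each interval $\mathcal I$, run $\mathrm{List}_{r-1}$ on $\{y\in Y:p(y)\in\mathcal I\}$ and on its complement in $Y$. **Output** everything that these calls output.

Recorded polynomials and output Gaussians are mapped back to the original coordinates.

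Each update in Step 1 sets a weight to zero, so there are at most $|Y|$ updates. Tests (i) and (ii) are top-eigenvector computations for the covariance matrix, under $\nu$, of the nonconstant orthonormal Hermite polynomials. The grid $\Lambda_B$ has $\delta^{-O(1)}$ points. Each recorded $p$ gives $O(|Y|^2)$ distinct subsets, and the recursion has depth at most $k$. So the running time on every nonempty input is $(d|Y|/\delta)^{O(1)}$.

### Analysis

Call $Y$ an **$r$-instance** for $G_1,\dots,G_s$, where $1\le s\le r$, if there is a set $X=X_1\sqcup\dots\sqcup X_s$ such that
$$X_j\text{ is }\varepsilon_r\text{-representative of }G_j,\qquad|X_j|\ge\delta|X|,\qquad|X\triangle Y|\le\varepsilon_r|X|.$$
This condition is deterministic and invariant under affine changes of coordinates.

**Proposition 7.** *Let $r\le k$, and let $Y$ be an $r$-instance for $G_1,\dots,G_s$. For each $j$, with probability at least $2^{-r}$, the procedure $\mathrm{List}_r(Y)$ outputs a Gaussian within total variation distance $\delta$ of $G_j$.*

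*Proof.* We induct on $r$. There are no $0$-instances, so the base case is vacuous. We may assume $j=1$. Write $\varepsilon=\varepsilon_r$, $N=|X|$ and $M=\sum_j(|X_j|/N)G_j$. Below, "splits" means "$\eta$-splits $G_1,\dots,G_s$".

**A. It is enough to record a quadratic that splits.** Suppose that a recorded $p$ splits, with interval $\mathcal I$. Let $E$ be whichever of $\{p\in\mathcal I\}$ and its complement has $G_1(E)\ge1-\eta$. Let $X'$ be the union of those $X_j$ for which $G_j(E)\ge1-\eta$. There are at most $r-1$ of them. By representativeness,
$$|X'\triangle(Y\cap E)|\le|X'\triangle(X\cap E)|+|X\triangle Y|\le(\eta+2\varepsilon)N\le3\eta N\le\varepsilon_{r-1}|X'|.$$
So $Y\cap E$ is an $(r-1)$-instance for a family that includes $G_1$, and Step 3 succeeds with probability at least $2^{1-r}$.

Step 1 is deterministic, so we may now assume that it records no quadratic that splits. We show that, with probability at least $1/2$, Step 2 either outputs a good Gaussian or records a function that splits. This will complete the induction.

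**B. The invariant.** Extend $u$ by zero to $X\cup Y$. We claim that throughout Step 1,
$$\|u-1_X\|_1\le\varepsilon N.\tag{7}$$
This holds at the start. We first derive two consequences of it.

Let $p\neq 0$ be a quadratic. By (F2) and representativeness, at least three quarters of the points of $X_j$ have $|p|\ge c\|p\|_{G_j}$. By (7), these points carry weight at least $(3\delta/4-\varepsilon)N\ge\delta N/2$, out of a total of at most $2N$. Hence
$$\|p\|_{G_j}^2\le(C/\delta)\,\|p\|_\nu^2\qquad\text{for every quadratic $p$ and every } j.\tag{8}$$
In particular, the covariance of $\nu$ is nonsingular.

Next, (7) implies that the distributions $\nu$ and $X$ satisfy $\|\nu-X\|_1\le2\varepsilon$. For any polynomial $p$, put
$$\Delta=\mathbb E_\nu p-\mathbb E_Xp=\int(p-\mathbb E_\nu p)\,d(\nu-X).$$
Cauchy–Schwarz gives $\Delta^2\le2\varepsilon(\operatorname{Var}_\nu p+\operatorname{Var}_Xp+\Delta^2)$, so
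$$\Delta^2\le4\varepsilon\,(\operatorname{Var}_\nu p+\operatorname{Var}_Xp).\tag{9}$$

**C. Each update preserves the invariant.** It suffices to show that the chosen $p$ satisfies
$$\operatorname{Var}_Xp\le\tfrac14\operatorname{Var}_\nu p.\tag{10}$$
Indeed, (9) and (10) give
$$\sum_{x\in X}u(x)q(x)^2\le N(\operatorname{Var}_Xp+\Delta^2)\le(\tfrac14+5\varepsilon)N\operatorname{Var}_\nu p\le\tfrac12\sum_{y\in Y}u(y)q(y)^2.$$
The last step uses $\sum_yu(y)\ge(1-\varepsilon)N$ and $\varepsilon\le1/22$. So the update removes at least as much weight outside $X$ as inside $X$, and $\|u-1_X\|_1$ does not increase.

To prove (10), note first that (6), applied to $p-\mathbb E_Mp$, gives $\operatorname{Var}_Xp\le C\operatorname{Var}_Mp$ whenever $\deg p\le D$. Also, $\nu$ and $\gamma$ give the same mean to every quadratic.

*Case (i).* Write $G_1=N(\mu,\Sigma)$ in the current coordinates. By (8) for linear functions, $\Sigma+\mu\mu^T\preceq(C/\delta)I$. For $p=x^TAx+b^Tx+\text{const}$ with $A$ symmetric, it follows that
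$$\operatorname{Var}_{G_1}p=2|\Sigma^{1/2}A\Sigma^{1/2}|^2+|\Sigma^{1/2}(b+2A\mu)|^2\le C\delta^{-2}(2|A|^2+|b|^2)=C\delta^{-2}\operatorname{Var}_\gamma p.$$
The chosen $p$ is recorded, so it does not split. By Lemma 6,
$$\operatorname{Var}_Xp\le\eta^{-O(1)}\operatorname{Var}_\gamma p\le\tfrac14L_1\operatorname{Var}_\gamma p$$
for large $a_1$. This gives (10).

*Cases (ii) and (iii).* Now every quadratic satisfies
$$\|p\|_\nu^2=\operatorname{Var}_\nu p+(\mathbb E_\gamma p)^2\le L_1\|p\|_\gamma^2.$$
By (8), and (1) with $\ell=2$,
$$|\theta(G_j)|\le(CL_1/\delta)^{1/2}\le L_1\qquad\text{for all } j.\tag{11}$$
Apply Lemma 2(c) to $p-\mathbb E_\gamma p$. For large $a_2$ we obtain
$$\operatorname{Var}_Xp\le L_1^{O(1)}\operatorname{Var}_\gamma p\le\tfrac14L_2\operatorname{Var}_\gamma p\qquad\text{whenever }\deg p\le D.\tag{12}$$
In case (ii) this gives (10).

Thus (7) always holds. Step 1 therefore ends in case (iii), with (11) and (12) in force.

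**D. The search.** Let $\deg p\le D$ and $\|p\|_\gamma\le1$. Since test (ii) found nothing, (9) and (12) give $|\mathbb E_\nu p-\mathbb E_Xp|\le(5\varepsilon L_2)^{1/2}$. Representativeness and Lemma 2(c) give $|\mathbb E_Xp-\mathbb E_Mp|\le\varepsilon L_1^{O(1)}$. So, for large $a_4$,
$$\|\nu-M\|_*\le B^{-a}.\tag{13}$$
Since $B\ge L_1\ge1/\delta$, Corollary 5 applies. With probability at least $1/2$, some $\lambda\in\Lambda_B$ has $|J(\nu)\lambda-\theta(G_1)|\le1/B$. Write $G_1=N(\mu,\Sigma)$ in the final coordinates. By (11), the corresponding estimates satisfy
$$|\hat\mu-\mu|\le 1/B,\qquad|\hat\Sigma-\Sigma|\le4L_1/B.$$

Consider the function $v^Tx$ recorded for this $\lambda$. If it splits, we are done by part A. Suppose that it does not. It has mean 0 and variance 1 under $\nu$, so (13) gives $\operatorname{Var}_M(v^Tx)\ge1/2$. Lemma 6 then gives $v^T\Sigma v\ge\eta^{O(1)}$, with an exponent that does not depend on $a_3$. For large $a_3$, the least eigenvalue of $\hat\Sigma$ is therefore
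$$v^T\hat\Sigma v\ge v^T\Sigma v-4L_1/B\ge\eta^{O(1)}.$$
So $N(\hat\mu,\hat\Sigma)$ is output. By (F3), its distance from $G_1$ is at most $\eta^{-O(1)}L_1/B$, which is at most $\delta$ for large $a_3$. ∎

## 6. Choosing a mixture from the list

**Proposition 8.** *There is a constant $K'$, depending only on $k$, with the following property. Let $0<\rho\le1/2$, $\varepsilon\le\rho^{K'}$ and $n\ge(d/\rho)^{K'}$. From an $\varepsilon$-corrupted sample of size $n$ from any mixture $M=\sum_{i=1}^kw_iG_i$ of Gaussians, one can compute in time $n^{O(1)}$, with probability at least $0.99$, a mixture $\hat M$ of $k$ Gaussians with $d_{TV}(M,\hat M)\le C\rho$.*

*Proof.* Write $\varepsilon_k(\delta)$ for the parameter $\varepsilon_k$ of Section 5. Put $\delta_0=\rho$ and $\delta_{s+1}=\varepsilon_k(\delta_s)/(4k)$, so that $\delta_{k+1}\ge\rho^{O(1)}$.

Let $X$ be the clean sample, $X_i$ its part drawn from $G_i$, and $Y$ the corrupted sample. For large $K'$ we have $|X\triangle Y|\le2\varepsilon n\le\delta_{k+1}n$. Moreover, the following all hold with probability at least $0.999$:

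* Each $|X_i|/n$ is within $\rho$ of $w_i$.
* Each $X_i$ with $|X_i|\ge\delta_kn$ is $\delta_{k+1}$-representative of $G_i$.
* $|X(E)-M(E)|\le\rho$ for every set $E$ in (F4).

Fix such a sample.

*The list.* One of the $k+1$ intervals $[\delta_{s+1},\delta_s)$, $0\le s\le k$, contains none of the numbers $|X_i|/n$. For this $s$, let $X'$ be the union of the $X_i$ with $|X_i|\ge\delta_sn$. Then $|X'|\ge n/2$ and
$$|X'\triangle Y|\le(k+1)\delta_{s+1}n\le\varepsilon_k(\delta_s)|X'|.$$
So $Y$ is a $k$-instance, with $\delta=\delta_s$, for the components that make up $X'$.

Run $\mathrm{List}_k(Y)$ a large constant number of times with each of $\delta_0,\dots,\delta_k$. By Proposition 7, with probability at least $0.999$ the combined list approximates each of these components within $\rho$. Every other component has $|X_i|<\rho n$.

Form all mixtures of $k$ Gaussians from the list, allowing repetitions, with weights that are multiples of $1/n$. There are $n^{O(1)}$ such *candidates*. One of them, $M^*$, has $d_{TV}(M^*,M)\le C\rho$.

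*The selection.* Let $\mathcal E$ be the family of sets $\{M_1>M_2\}$, where $M_1,M_2$ are candidates. For each candidate $M'$, estimate the score $\max_{E\in\mathcal E}|M'(E)-Y(E)|$ by sampling from $M'$. With $n^{O(1)}$ draws, all estimates are within $\rho$ with probability at least $0.999$. Let $\hat M$ be the candidate with the least estimate.

Every $E\in\mathcal E$ satisfies $|Y(E)-M(E)|\le\varepsilon+\rho$. So the score of $M^*$ is at most $C\rho$, and hence so is the score of $\hat M$. Taking $E=\{\hat M>M^*\}$ gives
$$d_{TV}(\hat M,M^*)=\hat M(E)-M^*(E)\le C\rho.$$
The triangle inequality finishes the proof. ∎

## 7. From the density to the components

The last ingredient is a quantitative form of the linear independence of Gaussians.

**Lemma 9.** *There is a constant $T\ge1$, depending only on $k$, with the following property. Let $0<\delta\le1/2$ and $r\le2k$. Let $\sigma=\sum_{j=1}^rc_jG_j$, where the $G_j$ are Gaussians and $c_j\in[-1,1]$. If $|c_1|\ge\delta$ and $d_{TV}(G_1,G_j)\ge\delta$ for all $j>1$, then $\|\sigma\|_1\ge\delta^T$.*

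*Proof.* We construct exponents $1=T_1\le T_2\le\dots\le T_{2k}=T$ such that $T_r$ works for at most $r$ terms. The case $r=1$ is clear. For $r>1$, put $\eta=\delta^{T_{r-1}}/(2r)$.

Suppose that some quadratic $\eta$-splits $G_1,\dots,G_r$. Let $E$ be the side of the split with $G_1(E)\ge1-\eta$. Let $\sigma'$ be the sum of the terms $c_jG_j$ with $G_j(E)\ge1-\eta$, of which there are fewer than $r$. The restriction of $\sigma$ to $E$ is within $r\eta$ of $\sigma'$ in $L^1$. By induction,
$$\|\sigma\|_1\ge\|\sigma'\|_1-r\eta\ge\delta^{T_{r-1}}/2.$$

Suppose instead that no quadratic $\eta$-splits. Choose coordinates in which $G_1=\gamma$. Lemma 6 and (1) give $|\theta(G_j)|\le\delta^{-O(1)}$ for all $j$. Then (F3) and Lemma 2(a) give $|\theta(G_j)-\theta(G_1)|\ge\delta^{O(1)}$ for $j>1$. By Lemma 4, (4) and Markov's inequality, there are $z$ and $\lambda$ with
$$J(\sigma)\lambda=c_1\theta(\gamma),\qquad|\lambda|\le\delta^{-O(1)},\qquad|J(\sigma)|\le C\|\sigma\|_*.$$
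Since $|\theta(\gamma)|=1$, we get $\|\sigma\|_*\ge\delta^{O(1)}$. On the other hand, for $\deg p\le D$, Cauchy–Schwarz and Lemma 2(c) give
$$\Big(\int p\,d\sigma\Big)^2\le\|\sigma\|_1\sum_j\|p\|_{G_j}^2\le\delta^{-O(1)}\|\sigma\|_1\|p\|_\gamma^2.$$
Hence $\|\sigma\|_1\ge\delta^{O(1)}\|\sigma\|_*^2\ge\delta^{O(1)}$. ∎

**Proof of Theorem 1.** Put $\tau_0=\delta/3$ and $\tau_{s+1}=\tau_s^T/4$. Then $\tau_{k+1}\ge\delta^{O(1)}$. For large $K$, Proposition 8 with $\rho=c\,\tau_{k+1}$ gives a mixture $\hat M$ with $d_{TV}(M,\hat M)<\tau_{k+1}$. This proves (a).

For (b), fix $i$. One of the $k+1$ intervals $[\tau_{s+1},\tau_s)$, $0\le s\le k$, contains none of the $k$ numbers $d_{TV}(G_i,\hat G_j)$. For this $s$, let
$$N_i=\{j:\ d_{TV}(G_i,\hat G_j)<\tau_{s+1}\}.$$
In $M-\hat M$, replace $\hat G_j$ by $G_i$ for each $j\in N_i$. The resulting signed measure $\sigma$ satisfies
$$\|\sigma\|_1<2\tau_{k+1}+2\tau_{s+1}\le\tau_s^T.$$
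In $\sigma$, the coefficient of $G_i$ is $w_i-\sum_{j\in N_i}\hat w_j$, and every other Gaussian is at distance at least $\tau_s$ from $G_i$. Lemma 9, with $\tau_s$ in place of $\delta$, therefore forces
$$\Big|w_i-\sum_{j\in N_i}\hat w_j\Big|<\tau_s\le\delta/3.$$

Since $w_i\ge\delta$, each $N_i$ is nonempty. The $N_i$ are disjoint, because the $G_i$ are $\delta$-separated and $d_{TV}(G_i,\hat G_j)<\delta/3$ for $j\in N_i$. They are thus $k$ disjoint nonempty subsets of $\{1,\dots,k\}$, so $N_i=\{\pi(i)\}$ for a permutation $\pi$. Both $|w_i-\hat w_{\pi(i)}|$ and $d_{TV}(G_i,\hat G_{\pi(i)})$ are less than $\delta/3$, which proves (b). ∎
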